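\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\nabla\times}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp decay for the Euler-Maxwell equations]{Sharp decay to stationary solutions of the compressible Euler-Maxwell equations with large background density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Euler-Maxwell equations with relaxation in $\R^3$. The background density is any sufficiently smooth function lying between two positive constants, and it need not have a limit at infinity. For integrable perturbations of the stationary state that are small in $H^3$, the magnetic field decays in $L^2$ like $t^{-3/4}$ and the other components like $t^{-5/4}$. We identify the asymptotic profile and show that the exponents are optimal. If the background differs from a constant by an $L^2$ function and there is no external magnetic field, the density of an $H^7$ perturbation decays like $t^{-2}$. This exponent is optimal for every nonconstant background of that kind.
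\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isentropic electron fluid moving through fixed ions of density $n_b(x)$ is governed by
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\pa_tn+\dv(nu)=0,\\
&\pa_tu+u\cdot\na u+\na h(n)=-E-u\times(B_\infty+B)-u,\\
&\pa_tE-\curl B=nu,\qquad \pa_tB+\curl E=0,\\
&\dv E=n_b(x)-n,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
for $t>0$, $x\in\R^3$. The unknowns are the density $n>0$, the velocity $u$, the electric field $E$, and the deviation $B$ of the magnetic field from an arbitrary constant vector $B_\infty$. The enthalpy is given by $h'(n)=p'(n)/n$, where the pressure $p$ is smooth and $p'>0$. We fix an integer $N\ge3$ and assume only that
\begin{equation}\label{hyp}
n_b\in C_b^{N-1,\theta}(\R^3)\ \text{ for some }\theta\in(0,1),\qquad \inf n_b>0.
\end{equation}
The stationary state is $[n_{st},0,E_{st},0]$, where
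\begin{equation}\label{st}
-\Delta h(n_{st})+n_{st}=n_b,\qquad E_{st}=-\na h(n_{st}).
\end{equation}

\begin{theorem}\label{T0}
Under \eqref{hyp}, exactly one solution $n_{st}$ of \eqref{st} lies between two positive constants. It belongs to $C_b^{N+1}$, and $\inf n_b\le n_{st}\le\sup n_b$. If $n_b-n_\infty\in L^q$ for a constant $n_\infty$ and some $1\le q<\infty$, then $n_{st}-n_\infty\in L^q$.
\end{theorem}

For constant $n_b$, global small solutions and their decay were studied by Duan \cite{Duan}, Ueda-Wang-Kawashima \cite{UWK} and Ueda-Kawashima \cite{UK}. For $B_\infty=0$ and $L^1$ data, Duan found the $L^2$ decay exponents $3/4$ for $B$, $5/4$ for $u$ and $E$, and $11/4$ for the density. The dissipation is of regularity-loss type, so decay costs derivatives. Tan-Wang-Wang \cite{TWW} removed the smallness of the $L^1$ norm and reached the exponent $5/4$ for $H^6$ data. Xu-Mori-Kawashima \cite{XMK} reached $3/4$ for data small in $H^3\cap L^1$.

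Liu and Zhu \cite{LZ} treated nonconstant $n_b$, with $B_\infty=0$ and $n_b-1$ small in a Sobolev space. For data small in $H^6$ and $L^1$ they obtained the exponent $3/4$ for $B$ and $5/4$ for $n-n_{st}$ and $u$. With $H^7$ data they obtained $5/4$ for $E-E_{st}$. Their argument perturbs the constant-coefficient problem, and the background is also nearly constant in the later work \cite{FLM} on the viscous system. For large backgrounds, stability was proved by Peng \cite{Peng} on the torus and by Liu-Guo-Peng \cite{LGP} in $\R^3$. We know of no earlier decay rate in $\R^3$ for a large background.

To state our results, write
\[
U=[\rho,u,F,B]=[n-n_{st},u,E-E_{st},B],\qquad Jv=v+v\times B_\infty .
\]
The initial value $U_0=[\rho_0,u_0,F_0,B_0]$ is always assumed to satisfy $\dv F_0=-\rho_0$ and $\dv B_0=0$. The asymptotic profile is determined by
\begin{equation}\label{prof}
\left\{\begin{aligned}
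&\pa_t\bar B+\curl\big(n_{st}^{-1}J\,\curl\bar B\big)=0,\qquad \bar B|_{t=0}=B_0,\\
&n_{st}\bar u=-\curl\bar B,\qquad \na\big(h'(n_{st})\bar\rho\big)+\bar F+J\bar u=0,\qquad\dv\bar F=-\bar\rho .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{hyp}. There are $\delta_0,C>0$ and $\eta\in(0,\frac14]$ with the following properties. If $U_0\in H^N$ and $\|U_0\|_3\le\delta_0$, then \eqref{EM} has a unique global solution with
\[
U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1}),\qquad \|U(t)\|_N\le C\|U_0\|_N.
\]
If also $M:=\|U_0\|_N+\|[u_0,F_0,B_0]\|_{L^1}<\infty$, then for $t\ge0$ and $0\le k\le N$,
\begin{align}
\|B(t)\|&\le CM(1+t)^{-\frac34},\label{dB}\\
\|[\rho,u,F](t)\|_k+\|\na B(t)\|_{k-1}&\le CM(1+M)(1+t)^{-\min\{\frac54,\frac{N-k}2\}}.\label{dU}
\end{align}
Moreover, for $t\ge1$,
\begin{equation}\label{dP}
\|B-\bar B\|\le C_Mt^{-\frac34-\eta},\qquad
\|[\rho-\bar\rho,u-\bar u,F-\bar F]\|\le C_Mt^{-\frac54-\eta}.
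\end{equation}
\end{theorem}

Thus every rate of \cite{LZ} holds with no smallness or decay of $n_b-1$, with any $B_\infty$, and with no smallness of the $L^1$ norm or of higher derivatives. The $L^2$ rates need only $H^3$ data, in place of $H^6$ or $H^7$. For the exponent $5/4$ this appears to be new even when $n_b$ is constant.

Liu and Zhu pointed out the gap between their exponent $5/4$ for the density and the exponent for constant backgrounds. The next two theorems show that in their class of backgrounds the true exponent is $2$.

\begin{theorem}\label{T2}
Let $N\ge7$ and $M<\infty$ in Theorem \ref{T1}. Then $\|B(t)\|_{L^\infty}\le C_M(1+t)^{-3/2}$. If $B_\infty=0$ and $n_b-n_\infty\in L^q$ with $2\le q<\infty$, then
\begin{equation}\label{drho}
\|\rho(t)\|_1\le C_M(1+t)^{-\frac54-\frac3{2q}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{hyp}.

{\rm(i)} There are data with arbitrarily small $M$ for which
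\[
t^{\frac34+\epsilon}\|B(t)\|,\qquad t^{\frac54+\epsilon}\|u(t)\|,\qquad t^{\frac54+\epsilon}\|F(t)\|
\]
are all unbounded for every $\epsilon>0$. If $n_b$ is periodic and $\xi\cdot\na n_b\not\equiv0$ for all $\xi\ne0$, then $t^{5/4+\epsilon}\|\rho(t)\|$ is unbounded too.

{\rm(ii)} Let $N\ge7$, $B_\infty=0$ and $0\not\equiv n_b-n_\infty\in L^2$. There are data with arbitrarily small $M$ such that $\|\rho(t)\|\ge c\,(t\ln t)^{-2}$ for some $c>0$ and all large $t$.

{\rm(iii)} Let $B_\infty=0$ and $\sigma>(N-k)/2$. No bound $CM(1+t)^{-\sigma}$ for the left side of \eqref{dU} holds for all data with small $M$.
\end{theorem}

Some loss in (i) is natural: a solenoidal $L^1$ field has mean zero, so even its heat flow is $o(t^{-3/4})$ in $L^2$. We do not prove that \eqref{drho} is sharp for $q>2$, or that $N=7$ is minimal in Theorem \ref{T2}.

The global existence in Theorem \ref{T1} is close to \cite{Peng,LGP}. We prove it because we need the energy inequality at every order $0\le m\le N$, under \eqref{hyp} alone. The use of time derivatives comes from \cite{Peng}, the interactive functionals are adapted from \cite{Duan,UWK}, and the treatment of large higher derivatives follows \cite{TWW}.

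For the decay we replace the constant-coefficient Green function by the semigroup of the first equation in \eqref{prof}. Its coefficient may oscillate on all large scales, so its $L^1$-$L^2$ estimates rest on the De Giorgi-Nash theorem. The reduction of such curl-curl systems to a scalar equation is used by Kang and Kim \cite{KK}; see also \cite{Kim}. The exponent $5/4$ comes from Lemma \ref{comp}, which shows that the linearized flow is bounded in a seminorm that does not contain $\|B\|$. Darcy-type profiles for a two-fluid system with constant coefficients were found in \cite{DLZ}.

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\R^3)$. With $\Lambda=(1-\Delta)^{1/2}$ and $m\in\mathbb Z$, we set $\|f\|_m=\|\Lambda^mf\|$, with inner product $\ip\cdot\cdot_m$. The subscript in $C_b^{k,\theta}$ means that the H\"older norm on all of $\R^3$ is finite. Positive constants $C,c,\lambda$ depend on $n_b,h,B_\infty,N$. The constant $C_M$, and the one implicit in $\lesssim$, may also depend on $M$.

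Section 2 constructs the stationary solution, and Section 3 proves its stability. The decay estimates are derived in Section 4 and their optimality in Section 5.

\section{Existence of the stationary solution}

\begin{proof}[Proof of Theorem \ref{T0}]
Let $I=[h(\inf n_b),h(\sup n_b)]$ and $f=h^{-1}$, and choose $c_0,\mu$ with $0<c_0\le f'\le\mu$ on $I$. For $\phi=h(n_{st})$, equation \eqref{st} reads
\[
\phi=\mathcal T\phi:=(\mu-\Delta)^{-1}\big(\mu\phi-f(\phi)+n_b\big).
\]
The kernel of $(\mu-\Delta)^{-1}$ is positive with mass $1/\mu$. The function $\mu\phi-f(\phi)$ is nondecreasing on $I$, with Lipschitz constant at most $\mu-c_0$. Hence $\mathcal T$ preserves the set of continuous $I$-valued functions, and
\[
\|\mathcal T\phi-\mathcal T\psi\|_{L^q}\le(1-c_0/\mu)\|\phi-\psi\|_{L^q},\qquad1\le q\le\infty.
\]
The case $q=\infty$ gives existence. The same inequality on a larger interval gives uniqueness. Schauder estimates on unit balls give $\phi\in C_b^{N+1,\theta}$.

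Finally, if $n_b-n_\infty\in L^q$, then $h(n_\infty)\in I$ and
\[
\mathcal Th(n_\infty)-h(n_\infty)=(\mu-\Delta)^{-1}(n_b-n_\infty)\in L^q.
\]
Iterating from $h(n_\infty)$ shows that $\phi-h(n_\infty)\in L^q$.
\end{proof}

\section{Stability of the stationary solution}

\subsection{Reformulation}
Put $a=n_{st}$ and $b=h'(a)$. For $V=[\rho,u,F,B]$ let
\[
LV=\big[-\dv(au),\ -\na(b\rho)-F-Ju,\ \curl B+au,\ -\curl F\big].
\]
Then \eqref{EM} becomes $\pa_tU=LU+G$, where $G=[g_1,g_2,g_3,0]$ and
\[
g_1=-\dv(\rho u),\qquad g_2=-u\cdot\na u-u\times B-\na\big(h(a+\rho)-h(a)-b\rho\big),\qquad g_3=\rho u.
\]
Call $V$ \emph{admissible} if $\dv F=-\rho$ and $\dv B=0$. The operator $L$ preserves this property. Define
\begin{align*}
\cD_m(V)&=\|[\rho,u]\|_m^2+\|F\|_{m-1}^2+\|\na B\|_{m-2}^2,\\
\cH_m(V)&=\|[\rho,u,F]\|_m^2+\|\na B\|_{m-1}^2,\\
W(V)&=B-\curl u.
\end{align*}
The argument is omitted when it is $U$ or is clear from the context. Directly from the definitions,
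\begin{equation}\label{elem}
\begin{gathered}
\cD_m\le\cH_m\le\cD_{m+1},\qquad \|V\|_m^2\le C(\cH_m+\|B\|^2),\qquad W(LV)=\curl Ju,\\
\|LV\|_{m-2}^2+\cD_{m-1}(LV)\le C\cD_m(V)\quad(1\le m\le N).
\end{gathered}
\end{equation}
We also consider the linear system
\begin{equation}\label{lin}
\pa_tV=LV+\Gamma,\qquad\Gamma=[\gamma_1,\gamma_2,\gamma_3,\gamma_4].
\end{equation}
When $\gamma_4=0$ we set $|\Gamma|_m=\|[\gamma_1,\gamma_2]\|_m+\|\gamma_3\|_{m+1}$. This section proves two propositions.

\begin{proposition}\label{Plin}
Let $0\le m\le N$, and let $V\in C([s,t];H^m)$ be an admissible solution of \eqref{lin} with $\gamma_4=0$. Then
\[
\|V(t)\|_m^2+\int_s^t\cD_m(V)\le C\|V(s)\|_m^2+C\int_s^t|\Gamma|_m^2 .
\]
\end{proposition}

\begin{proposition}\label{Pnl}
If $U_0\in H^N$ and $\|U_0\|_3$ is small, the solution $U$ is global, and
\begin{equation}\label{hier}
\|U(t)\|_m^2+\int_s^t\cD_m\le C\|U(s)\|_m^2\qquad(0\le s\le t,\ 0\le m\le N).
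\end{equation}
\end{proposition}

\subsection{A priori estimates}
No commutator with $a$ arises at the $L^2$ level, so we begin there. Let $K=(b^{-1}-\Delta)^{-1}$. It is bounded from $H^{l-1}$ to $H^{l+1}$ for $0\le l\le N+1$.

\begin{lemma}\label{inter}
There is a bounded quadratic form $\cI$ on $L^2$ such that admissible $L^2$ solutions of \eqref{lin} satisfy
\[
\frac d{dt}\cI(V)+\cD_0(V)\le C\|u\|^2+C\cD_0(V)^{1/2}\|\Gamma\|_{-1}.
\]
\end{lemma}

\begin{proof}
Since $\dv F=-\rho$, we have $\ip{\na(b\rho)+F}{\na K\rho}=\int b\rho^2$. So for $\Gamma=0$ the equations give
\begin{align*}
\frac d{dt}\ip u{\na K\rho}&\le-\lambda\|\rho\|^2+C\|u\|^2,\\
\frac d{dt}\ip u{\Lambda^{-2}F}&\le-\tfrac12\|F\|_{-1}^2+C\|[\rho,u]\|^2+C\|u\|\|\na B\|_{-2},\\
-\frac d{dt}\ip F{\Lambda^{-4}\curl B}&\le-\tfrac12\|\na B\|_{-2}^2+C\|u\|^2+C\|F\|_{-1}^2.
\end{align*}
A source adds at most $C\cD_0^{1/2}\|\Gamma\|_{-1}$ to each line. Add to the second line a small multiple of the third, then a large multiple of the first, and rescale.
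\end{proof}

Spatial derivatives are recovered from powers of $L$ and from $W$. Write
\[
S_m(V)=\sum_{j\le m}\cD_0(L^jV).
\]
By \eqref{elem}, $S_m\le C\cD_m$.

\begin{lemma}\label{ell}
For admissible $V\in H^m$ with $1\le m\le N$,
\begin{gather}
\|V\|_m^2\le C\sum_{j\le m}\|L^jV\|^2+C\|W\|_{m-1}^2,\label{e1}\\
\ip W{\curl Ju}_{m-1}\le-\lambda\cD_m(V)+CS_m(V).\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
We prove \eqref{e1} by induction on $m$, together with
\begin{gather}
\cD_m(V)\le CS_m+C\|\na W\|_{m-2}^2,\label{e3}\\
\|\na B\|_{m-2}^2+\|\dv u\|_{m-1}^2\le\epsilon\cD_m(V)+C_\epsilon S_m\quad(\epsilon>0).\label{e4}
\end{gather}
All three are trivial for $m=0$. Write $LV=[\rho',u',F',B']$, so that
\begin{gather*}
\curl B=F'-au,\qquad\dv(au)=-\rho',\qquad\curl F=-B',\\
\na(b\rho)=-u'-F-Ju,\qquad\curl u=B-W.
\end{gather*}
Let $\mathcal Q=\cD_{m-1}(LV)+\cD_{m-1}(V)$. The first four identities and admissibility bound, in turn, $\|\na B\|_{m-2}^2$, $\|\dv u\|_{m-1}^2$, $\|F\|_{m-1}^2$ and $\|\rho\|_m^2$ by $C\mathcal Q$. For $F$ we use
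\[
\|F\|_{m-1}\le C(\|F\|_{m-2}+\|\dv F\|_{m-2}+\|\na\curl F\|_{m-3}).
\]
The fifth identity then gives $\|u\|_m^2\le C\mathcal Q+C\|\na W\|_{m-2}^2$.

Apply \eqref{e3} at order $m-1$ to $LV$, use $W(LV)=\curl Ju$, and interpolate:
\[
\mathcal Q\le CS_m+C\cD_{m-1}(V)\le\epsilon\cD_m(V)+C_\epsilon S_m.
\]
This proves \eqref{e3} and \eqref{e4}. The same identities give
\[
\|V\|_m^2\le C\big(\cD_m(V)+\|V\|_{m-1}^2+\|LV\|_{m-1}^2\big),
\]
so \eqref{e1} follows from \eqref{e3} and the induction hypothesis.

For \eqref{e2}, let $\omega=\curl u$. We have $\curl Ju=\omega+B_\infty\cdot\na u-B_\infty\dv u$ and $\ip\omega{\pa_iu}_{m-1}=0$. Therefore
\[
\ip{B-\omega}{\curl Ju}_{m-1}\le-\|\omega\|_{m-1}^2+C\big(\|\na B\|_{m-2}+\|\dv u\|_{m-1}\big)\|u\|_m.
\]
By \eqref{e3} and \eqref{e4}, $\cD_m\le CS_m+C\|\omega\|_{m-1}^2$. One more use of \eqref{e4} gives \eqref{e2}.
\end{proof}

The energy identities below are applied to $C_tL^2$ solutions of linear symmetric hyperbolic systems with Lipschitz coefficients. They are justified by Friedrichs' mollifier lemma.

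\begin{proof}[Proof of Proposition \ref{Plin}]
Let $\mathfrak e(V)=\frac12\int(b\rho^2+a|u|^2+|F|^2+|B|^2)$. When $\Gamma=0$,
\begin{equation}\label{en}
\frac d{dt}\mathfrak e(V)+\int a|u|^2=0.
\end{equation}
In general $L^jV$ solves \eqref{lin} with source $L^j\Gamma$. By induction on $j\le m$, this source has the form $[\gamma_1^j,\gamma_2^j,\gamma_3^j,\curl\gamma_4^j]$ with
\[
\|[\gamma_1^j,\gamma_2^j]\|_{m-j}+\|\gamma_3^j\|_{m-j+1}+\|\gamma_4^j\|_{m-j+2}\le C|\Gamma|_m.
\]
So it contributes at most $C\cD_0(L^jV)^{1/2}|\Gamma|_m$ to the derivatives of $\mathfrak e(L^jV)$ and $\cI(L^jV)$. Also $\pa_tW=\curl(Ju-\gamma_2)$, and $|\ip W{\curl\gamma_2}_{m-1}|\le C\cD_m^{1/2}|\Gamma|_m$.

For small $\kappa>0$ consider
\[
\sum_{j\le m}\big(\mathfrak e(L^jV)+\kappa\cI(L^jV)\big)+\kappa^2\|W\|_{m-1}^2,
\]
omitting the last term if $m=0$. By Lemmas \ref{inter} and \ref{ell}, this quantity is equivalent to $\|V\|_m^2$, and its derivative is at most $-\lambda\cD_m+C|\Gamma|_m^2$. Integration finishes the proof.
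\end{proof}

We shall use Moser's inequality \cite[Ch.~13, \S3]{Taylor}:
\begin{equation}\label{moser}
\|\pa^{\alpha_1}f\cdots\pa^{\alpha_\nu}f\|\le C\|f\|_{L^\infty}^{\nu-1}\|\na^lf\|,\qquad l=\textstyle\sum|\alpha_i|,
\end{equation}
where each factor may be any component of the vector $f$.

\begin{proof}[Proof of Proposition \ref{Pnl}]
The system is symmetrizable hyperbolic. It has a unique local $H^N$ solution, which continues as long as $\|U\|_N$ stays bounded and $n$ stays away from zero \cite{Kato}. The constraints propagate. Assume that $\|U\|_3\le\delta$ on a time interval, with $\delta$ small, and write $U_j=\pa_t^jU=[\rho_j,u_j,F_j,B_j]$.

\medskip\noindent\textbf{Step 1. Products.}
Let $\Theta=[\rho,u,\na\rho,\na u,F,B]$ and $\vartheta=\|\Theta\|_{L^\infty}$. Since $\|B\|_{L^\infty}\le C\|\na B\|_1$, we have $\vartheta\le C\cD_3^{1/2}\le C\delta$.

A \emph{term of order $l$} is a finite sum of products
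\[
c(x,\rho)\,\pa^{\alpha_1}\Theta_{i_1}\cdots\pa^{\alpha_\nu}\Theta_{i_\nu},\qquad\textstyle\sum|\alpha_i|\le l,
\]
each containing a factor that is not an undifferentiated component of $B$. It is \emph{nonlinear} if $\nu\ge2$ in every product. The coefficients that occur are smooth functions of $\rho$ and of at most $N+1$ derivatives of $a$, so they are bounded.

A nonlinear term of order $l$ has $L^2$ norm at most $C\vartheta\cD_{l+1}^{1/2}$. This follows from \eqref{moser} if $\sum|\alpha_i|\ge1$. Otherwise, put the factor that is not $B$ in $L^2$.

By the equations, $\pa_t\rho$ and $\pa_tu$ have order $0$, and $\pa_t\Theta$ has order $1$. Thus $\pa_t$ and $\pa_x$ raise the order by at most one and preserve nonlinearity. In particular $\rho_j,u_j$ have order $j-1$ for $j\ge1$. Since $G$ is nonlinear of order $0$, the difference $U_j-L^jU=\sum_{i<j}L^{j-1-i}\pa_t^iG$ is nonlinear of order $j-1$. Hence, for $j\le N$,
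\begin{equation}\label{diff}
\|U_j-L^jU\|\le C\delta\cD_j^{1/2},\qquad\cD_0(U_j)\le C\cD_j,\qquad\|U_j\|\le C\|U\|_j.
\end{equation}

\medskip\noindent\textbf{Step 2. Time derivatives.}
With $\beta=h'(n)$,
\begin{align*}
&\pa_t\rho_j+u\cdot\na\rho_j+\dv(nu_j)=r_1,\\
&\pa_tu_j+u\cdot\na u_j+\na(\beta\rho_j)+F_j+Ju_j=r_2-u\times B_j,\\
&\pa_tF_j-\curl B_j-nu_j=r_3,\qquad\pa_tB_j+\curl F_j=0.
\end{align*}
For $j\ge1$ the remainders are
\begin{align*}
r_1&=-\rho_j\dv u-\sum_{0<i<j}\tbinom ji\dv(\rho_iu_{j-i}),\qquad r_3=\sum_{0<i\le j}\tbinom ji\rho_iu_{j-i},\\
r_2&=-\sum_{0<i\le j}\tbinom ji\big(u_i\cdot\na u_{j-i}+u_i\times B_{j-i}\big)-\na\big(\pa_t^jh(n)-\beta\rho_j\big).
\end{align*}
They are nonlinear of order $j-1$. For $j=0$ they are $r_1=u\cdot\na\rho$, $r_2=\na(\beta\rho-h(n)+h(a))$ and $r_3=0$. In both cases $\|[r_1,r_2,r_3]\|\le C\vartheta\cD_j^{1/2}$.

Let $\mathfrak e_j=\frac12\int(\beta\rho_j^2+n|u_j|^2+|F_j|^2+|B_j|^2)$, and test the equations with $\beta\rho_j$, $nu_j$, $F_j$, $B_j$. The coupling terms cancel, $\pa_tn+\dv(nu)=0$, and $|\pa_t\beta+\dv(\beta u)|\le C\vartheta$. We obtain
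\begin{equation}\label{n1}
\frac d{dt}\mathfrak e_j+\int n|u_j|^2\le C\vartheta\cD_j^{1/2}\|U\|_j.
\end{equation}

Next, $U_j$ is an admissible solution of \eqref{lin} with source $\pa_t^jG$. The nonzero components of this source are
\[
r_1-u\cdot\na\rho_j-\dv(\rho u_j),\quad r_2-u\times B_j-u\cdot\na u_j-\na((\beta-b)\rho_j),\quad r_3+\rho u_j.
\]
So $\|\pa_t^jG\|_{-1}\le C\vartheta\|U\|_j$, and Lemma \ref{inter} gives
\begin{equation}\label{n2}
\frac d{dt}\cI(U_j)+\cD_0(U_j)\le C\|u_j\|^2+C\vartheta\cD_j^{1/2}\|U\|_j.
\end{equation}

\medskip\noindent\textbf{Step 3. Vorticity.}
Since $g_2+u\times W$ is a gradient,
\begin{equation}\label{Weq}
\pa_tW=\curl(Ju+u\times W)=\curl Ju-u\cdot\na W+W\cdot\na u-W\dv u.
\end{equation}
For $|\alpha|\le m-1$, both $(\pa_t+u\cdot\na)\pa^\alpha W-\pa^\alpha\curl Ju$ and $(\dv u)\pa^\alpha W$ are nonlinear of order $m-1$. Thus \eqref{e2} and \eqref{diff} yield, for $m\ge1$,
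\begin{equation}\label{n3}
\frac d{dt}\|W\|_{m-1}^2+\lambda\cD_m\le C\sum_{j\le m}\cD_0(U_j)+C\vartheta\cD_m^{1/2}\|U\|_m.
\end{equation}

\medskip\noindent\textbf{Step 4. Conclusion.}
Set $\cE_m=\sum_{j\le m}(\mathfrak e_j+\kappa\cI(U_j))+\kappa^2\|W\|_{m-1}^2$, omitting the last term if $m=0$. For small $\kappa$ and $\delta$, \eqref{e1} and \eqref{diff} show that $\cE_m$ is equivalent to $\|U\|_m^2$. Combining \eqref{n1}, \eqref{n2} and \eqref{n3},
\[
\frac d{dt}\cE_m+\lambda\cD_m\le C\cD_3\cE_m,\qquad0\le m\le N.
\]
For $m=3$ the right side is absorbed, so $\|U(t)\|_3^2+\int_0^t\cD_3\le C\|U_0\|_3^2$. This closes the assumption $\|U\|_3\le\delta$ by continuity. Gronwall's inequality now gives \eqref{hier} for every $m$, and the solution is global.
\end{proof}

\section{Decay in time for the nonlinear system}

\subsection{The magnetic diffusion equation}
Let $L^2_\sigma$ be the space of solenoidal $L^2$ fields and $P$ the orthogonal projection onto it. The form $\int a^{-1}J\curl f\cdot\curl g$ on $H^1\cap L^2_\sigma$ defines the operator
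\[
\cA f=\curl(a^{-1}J\curl f).
\]
Since $Jv\cdot v=|v|^2$, the form is sectorial with vertex $0$. Hence $T(t)=e^{-t\cA}$ is a bounded analytic semigroup on $L^2_\sigma$, and
\begin{equation}\label{an}
\|\cA^jT(t)f\|\le C_jt^{-j}\|f\|,\qquad c\|\na f\|^2\le\ip{\cA f}f.
\end{equation}
The adjoint is obtained by changing the sign of $B_\infty$, so all estimates below hold for it too.

The field $e=a^{-1}J\curl f$ satisfies
\begin{equation}\label{dc}
\curl e=\cA f,\qquad\dv(aJ^{-1}e)=0.
\end{equation}
The constant-coefficient system $e\mapsto(\curl e,\dv J^{-1}e)$ is elliptic, and $\dv J^{-1}e=-\na\ln a\cdot J^{-1}e$. So $\|e\|_l\le C(\|e\|_{l-1}+\|\cA f\|_{l-1})$. By induction and \eqref{an},
\begin{equation}\label{reg}
\|\na f\|_l\le C\|\na f\|+C\sum_{i=1}^l\|\cA^if\|,\qquad 0\le l\le N+1.
\end{equation}

\begin{lemma}\label{sg}
Let $f\in L^2_\sigma$, $Y\in L^2$ and $j\ge0$. For $t>0$,
\begin{equation}\label{s1}
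\begin{gathered}
\|\cA^jT(t)\curl Y\|\le Ct^{-j-\frac12}\|Y\|,\\
\|\na T(t)f\|+t^{-\frac12}\|f-T(t)f\|\le C\|\na f\|.
\end{gathered}
\end{equation}
For $t\ge1$,
\begin{gather}
\|\na\cA^jT(t)f\|_{N+1}\le Ct^{-j-\frac12}\|f\|,\label{s2}\\
\|f-T(1)f\|+t^{\frac12}\|\cA T(t)f\|+t^j\|\na\cA^jT(t)f\|_{N+1}\le C\|\na f\|_{-1}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{an}, $\|\na\cA^jT(t)f\|\le Ct^{-j-1/2}\|f\|$. This gives the first line of \eqref{s1} by duality, and \eqref{s2} by \eqref{reg}.

For $f\in H^1$ we have $\cA T(t)f=T(t)\curl(a^{-1}J\curl f)$. Hence $\|\cA^jT(t)f\|\le Ct^{1/2-j}\|\na f\|$ for $j\ge1$. Integration in time bounds $f-T(t)f$. With $g=T(t)f$,
\[
c\|\na g\|^2\le\ip{\cA g}f+\ip{\cA g}{g-f}\le C\|\na g\|\|\na f\|+C\|\na f\|^2,
\]
which completes \eqref{s1}.

These bounds, with \eqref{an} and \eqref{reg}, prove \eqref{s3} with $\|\na f\|$ on the right. By \eqref{an} and \eqref{s2} it also holds with $\|f\|$ on the right. Use the first version for the frequencies $|\xi|\le1$ of $f$ and the second for the rest.
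\end{proof}

\begin{lemma}\label{DG}
For $f\in D(\cA)$,
\begin{equation}\label{agmon}
\|f\|_{L^\infty}\le C\|\na f\|^{1/2}\|\cA f\|^{1/2}.
\end{equation}
There is $\eta\in(0,\frac14]$ such that, for $t\ge1$, $f\in L^2_\sigma\cap L^1$ and $Y\in L^2\cap L^1$,
\begin{equation}\label{L1}
\|T(t)f\|\le Ct^{-\frac34}\|f\|_{L^1},\qquad\|T(t)\curl Y\|\le Ct^{-\frac34-\eta}\|Y\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_r$ be the ball of radius $r$ about an arbitrary point $x_0$. We use the De Giorgi-Nash estimate \cite[Theorem 8.24]{GT}. It states that if $\mathbf M$ is bounded, measurable and uniformly elliptic, and $\dv(\mathbf M\na\phi)=\dv g$ in $Q_1$, then
\[
\|\phi\|_{C^\alpha(Q_{1/2})}\le C(\|\phi\|_{L^2(Q_1)}+\|g\|_{L^6(Q_1)}).
\]
Here $\alpha\in(0,\frac12]$ and $C$ depend only on the ellipticity bounds, and $\mathbf M$ need not be symmetric.

Write the field in \eqref{dc} as $e=v+\na\phi$ with $v=Pe$. Then $\|v\|_{L^6}\le C\|\cA f\|$, and $\dv(\mathbf M\na\phi)=-\dv(\mathbf Mv)$ with $\mathbf M=aJ^{-1}$. Rescaling and Poincar\'e's inequality give, for $r\le R/4$,
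\[
\operatorname{osc}_{Q_{2r}}\phi\le C(r/R)^\alpha R^{-1/2}\big(\|e\|+R\|\cA f\|\big).
\]
Caccioppoli's inequality gives $\|\na\phi\|_{L^2(Q_r)}\le Cr^{1/2}\operatorname{osc}_{Q_{2r}}\phi+C\|v\|_{L^2(Q_{2r})}$, and the last norm is at most $Cr\|v\|_{L^6}$. Therefore
\begin{equation}\label{morrey}
\|e\|_{L^2(Q_r)}\le C(r/R)^{\frac12+\alpha}\big(\|e\|+R\|\cA f\|\big),\qquad0<r\le R,
\end{equation}
the range $r>R/4$ being trivial.

By the Biot-Savart formula and a dyadic decomposition of $Q_R$,
\[
|f(x_0)|\le C\int\frac{|e(x)|\,dx}{|x-x_0|^2}\le CR^{-1/2}\big(\|e\|+R\|\cA f\|\big).
\]
Optimizing in $R$ proves \eqref{agmon}.

Applying the elliptic estimate for \eqref{dc} twice, with cutoffs, gives
\[
|e(x_0)|\le C\|e\|_{H^2(Q_{1/2})}\le C\|e\|_{L^2(Q_1)}+C\|\cA f\|_1.
\]
Now replace $f$ by $T(t)f$, and use \eqref{morrey} with $r=1$ and $R=t^{1/2}$. With $\eta=\alpha/2$ we get
\[
\|T(t)f\|_{L^\infty}\le Ct^{-\frac34}\|f\|,\qquad\|\curl T(t)f\|_{L^\infty}\le Ct^{-\frac34-\eta}\|f\|.
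\]
The same bounds for the adjoint imply \eqref{L1}.
\end{proof}

\subsection{Comparison with the linearized system}
For solenoidal $f$ define $\Pi f=[\bar\rho,\bar u,\bar F,f]$ by
\[
\bar u=-a^{-1}\curl f,\qquad b\bar\rho=K\dv J\bar u,\qquad\bar F=-J\bar u-\na(b\bar\rho).
\]
Then $\Pi f$ is admissible, and
\begin{equation}\label{lift}
L\Pi f=[0,0,0,-\cA f],\qquad\|[\bar\rho,\bar u,\bar F]\|_l\le C\|\na f\|_l\quad(0\le l\le N+1).
\end{equation}
Consequently, if $\pa_tf+\cA f=0$, then $\Pi f$ solves \eqref{lin} with a source $\bar\Gamma$ satisfying
\begin{equation}\label{res}
\bar\Gamma=\pa_t[\bar\rho,\bar u,\bar F,0],\qquad|\bar\Gamma|_N\le C\|\na\cA f\|_{N+1}.
\end{equation}
The profile \eqref{prof} is $\Pi\bar B$ with $\bar B=T(t)B_0$. By \eqref{an}, \eqref{s2} and \eqref{L1},
\begin{equation}\label{barB}
\|\cA^j\bar B\|+t^{\frac12}\|\na\cA^j\bar B\|_{N+1}\le CMt^{-\frac34-j},\qquad t\ge1.
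\end{equation}

\begin{lemma}\label{comp}
Let $0\le k\le N-1$, and let $V\in C([t/2,2t];H^k)$ be an admissible solution of \eqref{lin} with $\gamma_4=0$. Then
\begin{equation}\label{c1}
\cH_k(V(t))\le\frac Ct\int_{t/2}^t\cD_{k+1}(V)+C\int_{t/2}^t|\Gamma|_k^2.
\end{equation}
If $k\ge2$, then also
\begin{equation}\label{c2}
\int_t^{2t}\|LV\|_{k-2}^2\le C\cH_k(V(t/2))+C\int_{t/2}^{2t}|\Gamma|_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in[t/2,t]$ and put $d^2=\cH_k(V(s))$, so that $\|\na B(s)\|_{-1}\le d$. For $\tau\ge s$ let $\bar V(\tau)=\Pi T(1+\tau-s)B(s)$. By \eqref{s3}, \eqref{lift} and \eqref{res},
\begin{gather*}
\|V(s)-\bar V(s)\|_k^2+\cH_k(\bar V(\tau))\le Cd^2,\\
|\bar\Gamma(\tau)|_k\le\frac{Cd}{1+\tau-s},\qquad\|L\bar V(\tau)\|_k^2\le\frac{Cd^2}{1+\tau-s}.
\end{gather*}
Proposition \ref{Plin}, applied to $V-\bar V$, gives
\[
\|(V-\bar V)(\tau)\|_k^2+\int_s^\tau\cD_k(V-\bar V)\le Cd^2+C\int_s^\tau|\Gamma|_k^2.
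\]
Hence $\cH_k(V(t))\le C\cH_k(V(s))+C\int_s^t|\Gamma|_k^2$. Averaging over $s$ and using $\cH_k\le\cD_{k+1}$ gives \eqref{c1}. For \eqref{c2}, take $s=t/2$ and use $\|L(V-\bar V)\|_{k-2}^2\le C\cD_k(V-\bar V)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Proposition \ref{Pnl} gives the global solution. It remains to prove the decay estimates.

\medskip\noindent\textbf{Step 1. A Duhamel formula for $B$.}
Substitute $au=\pa_tF-\curl B-\rho u$ into the term $Ju$ of \eqref{Weq}. This gives
\begin{equation}\label{Z}
\pa_tZ+\cA B=\curl\mathcal R,
\end{equation}
where
\[
Z=B-\curl Y,\qquad Y=u+a^{-1}JF,\qquad\mathcal R=u\times W-a^{-1}\rho Ju.
\]
Therefore
\begin{align*}
T(1)Z(t)=T(t+1)Z(0)&+\int_0^tT(1+t-s)\curl\mathcal R\,ds\\
&-\int_0^t\cA T(1+t-s)\curl Y\,ds.
\end{align*}
Let $y=\cH_0^{1/2}$. We have $\|Y\|\le Cy$, $\|Y(0)\|_{L^1}\le CM$ and $\|\mathcal R\|_{L^1}\le C\|u\|\|U\|_1$. By \eqref{s1} and \eqref{s3}, $\|B-T(1)Z\|\le Cy$. Using \eqref{s1} and \eqref{L1} in the integrals, we find
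\begin{equation}\label{duh}
\begin{aligned}
\|B(t)-T(t+1)B_0\|\le{}&CM(1+t)^{-\frac34-\eta}+Cy(t)+C\int_0^t(1+t-s)^{-\frac32}y(s)\,ds\\
&+C\int_0^t(1+t-s)^{-\frac34-\eta}\|u\|\|U\|_1\,ds.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2. The exponent $3/4$.}
Integrate \eqref{hier} in $s$ against $\ell(1+s)^{\ell-1}ds$, add the case $s=0$, and use $\|U\|_m^2\le C(\cD_{m+1}+\|B\|^2)$. Doing this for $(\ell,m)=(1,N-1)$ and then for $(2,N-2)$ gives
\begin{gather}
(1+t)\|U(t)\|_{N-1}^2+\int_0^t(1+s)\cD_{N-1}\le CM^2+C\int_0^t\|B\|^2,\label{w1}\\
(1+t)^2\|U(t)\|_{N-2}^2+\int_0^t(1+s)^2\cD_{N-2}\le C\big(M^2+\Xi(t)\big),\label{w2}
\end{gather}
where $\Xi(t)=\int_0^t(1+s)\|B\|^2ds$.

Put $\cN(t)=\sup_{s\le t}(1+s)^{3/4}\|U(s)\|_1$. Since $\int_0^\infty\|u\|^2\le C\delta_0^2$, the Cauchy-Schwarz inequality bounds the last term of \eqref{duh} by $C\delta_0\cN(t)(1+t)^{-3/4}$.

The terms containing $y$ carry no small factor, but they are of lower order. Indeed $y^2\le\cD_1\le\cD_{N-2}$, so \eqref{hier}, \eqref{w2} and the Cauchy-Schwarz inequality give
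\[
\int_0^ty^2\le CM^2,\qquad\int_0^t(1+s)y^2\le CM\big(M^2+\Xi(t)\big)^{1/2}.
\]
By $(1+s)^{1/2}\le(1+s-\tau)^{1/2}+(1+\tau)^{1/2}$ and Young's convolution inequality,
\[
\int_0^t(1+s)\Big|\int_0^s(1+s-\tau)^{-\frac32}y(\tau)\,d\tau\Big|^2ds\le C\ln^2(1+t)\int_0^ty^2+C\int_0^t(1+s)y^2.
\]
Thus \eqref{duh} and \eqref{barB} imply
\[
\Xi(t)\le C\big(M^2+\delta_0^2\cN(t)^2\big)(1+t)^{1/2}+CM\big(M^2+\Xi(t)\big)^{1/2}.
\]
The last term is at most $\frac12\Xi(t)+CM^2$. Now \eqref{w2} gives $\cN^2\le CM^2+C\delta_0^2\cN^2$, so $\cN\le CM$ if $\delta_0$ is small. This proves \eqref{dB}. Returning to \eqref{w1}, \eqref{w2} and \eqref{hier}, we obtain
\begin{equation}\label{tail}
\|U(t)\|_m^2+\int_t^\infty\cD_m\le CM^2(1+t)^{-\min\{\frac32,N-m\}},\qquad0\le m\le N.
\end{equation}

\medskip\noindent\textbf{Step 3. The exponent $5/4$.}
Apply \eqref{moser} to $[\rho,u,B]$, and bound the undifferentiated product $u\times B$ by $\|B\|_{L^\infty}\|u\|$. This gives
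\begin{equation}\label{Gk}
|G|_k\le C\|U\|_{L^\infty}\cD_{k+1}^{1/2},\qquad0\le k\le N-1.
\end{equation}
By \eqref{tail} with $m=2$, $\|U\|_{L^\infty}^2\le CM^2(1+t)^{-1}$. So \eqref{c1} and \eqref{tail} give, for $t\ge1$,
\[
\cH_k(t)\le\frac{C(1+M^2)}t\int_{t/2}^\infty\cD_{k+1}\le CM^2(1+M^2)\,t^{-\min\{\frac52,N-k\}}.
\]
This is \eqref{dU}. The cases $t\le1$ and $k=N$ are contained in \eqref{hier}.

\medskip\noindent\textbf{Step 4. The profile.}
We now know that $y\lesssim(1+t)^{-5/4}$ and $\|u\|\|U\|_1\lesssim(1+t)^{-2}$. By \eqref{barB}, $\|\bar B(t+1)-\bar B(t)\|\lesssim t^{-7/4}$. So \eqref{duh} gives the first estimate in \eqref{dP}.

The difference $V=U-\Pi\bar B$ solves \eqref{lin} with source $G-\bar\Gamma$, and $|\bar\Gamma|_1\lesssim t^{-9/4}$ by \eqref{res} and \eqref{barB}. Since $\cH_1(V)\lesssim t^{-2}$ and $\eta\le\frac14$, we have $\|V\|_1\lesssim t^{-3/4-\eta}$. Also $\|U\|_{L^\infty}\le C(\cH_1\cH_2)^{1/4}\lesssim t^{-3/4}$, so \eqref{Gk} and \eqref{tail} give
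\[
\int_t^\infty|G|_1^2\lesssim t^{-5/2},\qquad\int_t^\infty|G|_0^2\lesssim t^{-3}.
\]
Proposition \ref{Plin} yields $\int_t^\infty\cD_1(V)\lesssim t^{-3/2-2\eta}$. Then \eqref{c1} yields $\cH_0(V)\lesssim t^{-5/2-2\eta}$, which completes \eqref{dP}.\qed

\subsection{Proof of Theorem \ref{T2}}
It suffices to consider large $t$.

\medskip\noindent\textbf{Step 1. Decay of $\pa_tU$.}
For $N\ge7$, \eqref{dU}, \eqref{tail} and \eqref{Gk} give
\[
\cH_4\lesssim t^{-5/2},\qquad\int_t^\infty\cD_5\lesssim t^{-3/2},\qquad\|G\|_2\lesssim t^{-5/2},\qquad\int_t^\infty|G|_4^2\lesssim t^{-4}.
\]
Sum \eqref{c2}, with $k=4$, over dyadic intervals. We get $\int_t^\infty\|\pa_tU\|_2^2\lesssim t^{-5/2}$.

The function $\pa_tU$ is an admissible solution of \eqref{lin} with source $\pa_tG$. Sobolev's product inequalities give $|\pa_tG|_m\le C\cH_3^{1/2}\|\pa_tU\|_{m+1}$ for $m=1,2$. As $\|\pa_tU\|_3^2\le C\cD_5$, it follows that
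\[
\int_t^\infty|\pa_tG|_1^2\lesssim t^{-5},\qquad\int_t^\infty|\pa_tG|_2^2\lesssim t^{-4}.
\]
Proposition \ref{Plin} with $m=2$, averaged over $s\in[t/2,t]$, gives
\[
\|\pa_tU(t)\|_2^2+\int_t^\infty\cD_2(\pa_tU)\lesssim t^{-7/2}.
\]
Applying \eqref{c1} with $k=1$ to $\pa_tU$, we conclude that
\begin{equation}\label{Ut}
\|\pa_tU\|_2\lesssim t^{-7/4},\qquad\|\pa_t[\rho,u,F]\|_1+\|\na\pa_tB\|\lesssim t^{-9/4}.
\end{equation}
By \eqref{Z}, $\|\cA B\|\le C\|\pa_tU\|_1+C\cH_3\lesssim t^{-7/4}$. So \eqref{agmon} gives $\|B\|_{L^\infty}\lesssim t^{-3/2}$.

\medskip\noindent\textbf{Step 2. The density.}
Let $B_\infty=0$ and $\tilde a=a-n_\infty\in L^q$. Write $u=v+\na\phi$ with $v=Pu$. Then $\pa_tv+v=-PF+Pg_2$ and $\curl PF=-\pa_tB$. Hence \eqref{dU} and \eqref{Ut} give
\begin{equation}\label{v}
\|\na^jv\|\lesssim t^{-\frac54-\frac j2}\qquad(j=0,1,2).
\end{equation}
If $1/q+1/q^*=1/2$, the Gagliardo-Nirenberg inequality gives $\|v\|_{L^{q^*}}\lesssim t^{-5/4-3/(2q)}$.

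By \eqref{Ut}, the Amp\`ere and momentum equations read
\begin{equation}\label{qs}
au+\curl B=O_{L^2}(t^{-9/4}),\qquad\na(b\rho)+F+u=O_{L^2}(t^{-9/4}).
\end{equation}
Test the first with $\na\phi$. Since $\ip{av}{\na\phi}=\ip{\tilde av}{\na\phi}$,
\begin{equation}\label{phi}
\|\na\phi\|\lesssim\|\tilde a\|_{L^q}\|v\|_{L^{q^*}}+t^{-9/4}\lesssim t^{-\frac54-\frac3{2q}}.
\end{equation}
Test the second with $\na(b\rho)$. Since $\dv F=-\rho$,
\[
\|\na(b\rho)\|^2+\int b\rho^2\lesssim\big(\|\na\phi\|+t^{-9/4}\big)\|\na(b\rho)\|.
\]
This proves \eqref{drho}.\qed

\section{Optimality of the decay rates}

We prove the three parts of Theorem \ref{T3} in turn. In the first two, $U_0=[0,0,0,B_0]$.

\begin{proof}[Proof of {\rm(i)}]
Let $X=H^N\cap L^1\cap L^2_\sigma$, and fix a nonzero solenoidal $f\in C_c^\infty$. The fields $f_R=R^{-3}f(\cdot/R)$, $R\ge1$, are bounded in $X$. By \eqref{s1},
\[
\|T(t)f_R\|\ge\|f_R\|-Ct^{1/2}\|\na f_R\|\ge cR^{-3/2}
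\]
when $t$ is a fixed small multiple of $R^2$. Thus $\|T(t)\|_{X\to L^2}\ge ct^{-3/4}$ for large $t$. By the uniform boundedness principle, there is $B_0\in X$ for which $t^{3/4}(\ln t)\|\bar B(t)\|$ is unbounded as $t\to\infty$. We may scale $B_0$ to be as small as we like.

The profile satisfies
\[
\|\bar B(t)\|^2=2\int_t^\infty\!\!\int a|\bar u|^2,\qquad\int a|\bar u|^2=-\ip{a\bar u}{\bar F},
\]
the latter because $\dv(a\bar u)=0$. So neither $\|\bar u\|$ nor $\|\bar F\|$ is $O(t^{-5/4-\epsilon})$ for any $\epsilon>0$.

Now let $n_b$ be periodic as in the statement. Then $a$ is periodic by uniqueness, and $\xi\cdot\na a\not\equiv0$ for $\xi\ne0$ by \eqref{st}. Poincar\'e's inequality on each period cell gives $\|\bar u\|\le C(\|\na\bar u\|+\|\na a\cdot\bar u\|)$. We also have
\[
\na a\cdot\bar u=-a\dv\bar u,\qquad\curl J\bar u=-\cA\bar B,\qquad\dv J\bar u=(b^{-1}-\Delta)(b\bar\rho).
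\]
Therefore, by \eqref{lift} and \eqref{barB},
\[
\|\bar u\|\le C\|\cA\bar B\|+C\|\bar\rho\|^{1/2}\|\bar\rho\|_4^{1/2}\lesssim t^{-7/4}+t^{-5/8}\|\bar\rho\|^{1/2}.
\]
So $\|\bar\rho\|$ is not $O(t^{-5/4-\epsilon})$ either. It suffices to consider $\epsilon\le\eta$, and then \eqref{dP} transfers all these statements to $U$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We keep the notation of the proof of Theorem \ref{T2}, with $q=2$. Let $B^0=e^{t\Delta/n_\infty}B_0$. Then
\[
(\pa_t-n_\infty^{-1}\Delta)(\bar B-B^0)=-\curl g,\qquad g=(a^{-1}-n_\infty^{-1})\curl\bar B.
\]
Since $\tilde a\in L^2\cap L^\infty$, we have $\|g\|_{L^1}+\|g\|\lesssim(1+t)^{-5/4}$. Also
\[
\|e^{\tau\Delta}\curl g\|\le C\min\{\tau^{-1/2}\|g\|,\tau^{-5/4}\|g\|_{L^1}\}.
\]
Duhamel's formula gives $\|\bar B-B^0\|\lesssim t^{-5/4}$. Hence $\|B-B^0\|\lesssim t^{-3/4-\eta}$ by \eqref{dP}.

Put $w=n_\infty v+\curl B^0$. By \eqref{v} and the heat estimates, $\|\na^jw\|\lesssim t^{-5/4-j/2}$ for $j\le2$. By \eqref{v} and \eqref{phi}, $\|\tilde au\|\lesssim t^{-2}$. So applying $P$ to the first equation of \eqref{qs} gives $w=-\curl(B-B^0)+O_{L^2}(t^{-2})$. Testing with $w$ yields $\|w\|\lesssim t^{-5/4-\eta/2}$. Thus
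\begin{equation}\label{winf}
\|w\|_{L^\infty}\le C\|w\|^{1/4}\|\na^2w\|^{3/4}\lesssim t^{-2-\eta/8}.
\end{equation}

As $a$ is not constant, there is $\varphi\in C_c^\infty$ with $\mathbf m:=\int\varphi\na a\ne0$. Test the first equation of \eqref{qs} with $\na\varphi$:
\[
\ip v{\varphi\na a}=\ip{a\na\phi}{\na\varphi}+O(t^{-9/4}).
\]
The second equation gives $\na\phi=-\na(b\rho)-(I-P)F+O_{L^2}(t^{-9/4})$, and $\|(I-P)F\|_{L^6}\le C\|\rho\|$. Hence $|\ip v{\varphi\na a}|\lesssim\|\rho\|+t^{-9/4}$. Together with \eqref{winf} and $\|\na^2B^0\|_{L^\infty}\lesssim t^{-5/2}$, this shows that
\begin{equation}\label{low}
|\mathbf m\cdot\curl B^0(t,0)|\lesssim\|\rho(t)\|+t^{-2-\eta/8}.
\end{equation}

Let $\mathcal G_\tau=(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}$ and, for small $\varepsilon>0$, choose
\[
B_0=\varepsilon\int_2^\infty\curl(\mathcal G_\tau\mathbf m)\,\frac{d\tau}{\tau^{1/2}\ln^2\tau}.
\]
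This belongs to $X$, because $\|\na\mathcal G_\tau\|_{L^1}+\|\na\mathcal G_\tau\|_N\le C\tau^{-1/2}$ for $\tau\ge2$. At the origin, $\curl\curl(\mathcal G_\tau\mathbf m)=\tau^{-1}\mathcal G_\tau(0)\mathbf m$. So for large $t$,
\[
\mathbf m\cdot\curl B^0(t,0)=\frac{\varepsilon|\mathbf m|^2}{(4\pi)^{3/2}}\int_2^\infty\frac{(\tau+t/n_\infty)^{-5/2}}{\tau^{1/2}\ln^2\tau}\,d\tau\ge\frac{c\varepsilon}{(t\ln t)^2}.
\]
The claim follows from \eqref{low}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Suppose that the bound holds. Let $V$ solve $\pa_tV=LV$ with admissible data $V_0\in C_c^\infty$, and let $U^\varepsilon$ be the nonlinear solution with data $\varepsilon V_0$. By Proposition \ref{Plin}, \eqref{hier} and \eqref{Gk}, $U^\varepsilon(t)/\varepsilon\to V(t)$ in $L^2$ as $\varepsilon\to0$. By lower semicontinuity,
\begin{equation}\label{false}
\cH_k(V(t))^{1/2}\le C(\|V_0\|_N+\|V_0\|_{L^1})(1+t)^{-\sigma}.
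\end{equation}

Fix $0\ne\chi\in C_c^\infty$, let $\mathbf e_2=(0,1,0)$, and take $R$ large. Let $V^1=[\rho^1,u^1,F^1,B^1]$ solve $\pa_tV^1=LV^1$ with data
\[
\big[0,0,0,R^{-2}\curl(\chi(x)\cos(Rx_1)\mathbf e_2)\big],
\]
and take $V=LV^1$. Then $V_0=[0,0,F_0,0]$ is admissible, $\|V_0\|\ge c$, and $\|V_0\|_N+\|V_0\|_{L^1}\le CR^N$. By \eqref{en}, $\|V^1(t)\|\le C/R$, and so $\|V(t)\|_{-1}\le C/R$.

The function $\psi=b\rho^1$ has zero Cauchy data and solves
\[
b^{-1}(\pa_t^2\psi+\pa_t\psi)-\dv(a\na\psi)=\na a\cdot F^1-a\rho^1.
\]
Both $\psi$ and the right side have $L^2$ norm at most $C/R$. Multiplying by $\pa_t\psi+\psi/2$ gives $\int_0^t\|\na\psi\|^2\le CtR^{-2}$. The velocity of $V$ is $u=-\na\psi-F^1-u^1$, so $\int_0^t\|u\|^2\le CtR^{-2}$.

By \eqref{en}, $\|V(t)\|\ge c$ when $t$ is a fixed small multiple of $R^2$. Interpolating with $\|V(t)\|_{-1}\le C/R$ gives $\|V(t)\|_k\ge cR^k$. Since $\|V\|_k\le C\cH_k(V)^{1/2}+C\|V\|_{-1}$, we get $\cH_k(V(t))^{1/2}\ge cR^k$. Now \eqref{false} implies $R^k\le CR^{N-2\sigma}$ for all large $R$, which contradicts $\sigma>(N-k)/2$.
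\end{proof}

\end{document}
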